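\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\inc}{\mathrm{inc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Error estimates for Gaussian beams at arbitrary caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a pointwise error estimate for Gaussian beam superpositions for the Helmholtz equation that holds at every caustic and in every dimension. For beams of order $p$ in a smooth non-trapping medium, the error is $O(k^{-\lceil p/2\rceil})$ relative to the local size of the wave, where $k$ is the wave number. For $p=1$ this confirms a conjecture of Lafitte and Runborg, and we show that the rate cannot be improved at any caustic. For their model of a fold, we extend the bound $O(k^{-5/6})$ to a uniform estimate across the caustic and prove that it is attained by every nonzero envelope.
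\end{abstract}

\maketitle

\section{Introduction}

A Gaussian beam is an approximate high frequency wave concentrated near one ray \cite{Ralston}. Integrals of such beams over a family of rays are used to compute wave fields, largely because they remain defined at caustics, where geometrical optics fails.

Their accuracy in terms of the wave number $k$ has mostly been studied in integrated norms. For beams of order $p$ the relative error is $O(k^{-p/2})$ for hyperbolic and Schr\"odinger equations \cite{LRT13} and for the Helmholtz equation \cite{LRRT}. For odd $p$, the errors of neighbouring beams partly cancel \cite{MR}. This gives the rate $O(k^{-1})$ in $L^2$ for first order beams and the Schr\"odinger equation \cite{Zheng}. It also gives $O(k^{-\lceil p/2\rceil})$ in $L^\infty$ away from caustics, for the Schr\"odinger and wave equations \cite{LRT16}. Near a caustic the bound of \cite{LRT16} is $O(k^{(m-p)/2})$ in $m$ space dimensions, which does not give convergence for $p=1$.

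The closest earlier result is due to Lafitte and Runborg \cite{LR}. They considered $\Delta u+k^2(1-x)u=0$ in the plane, with an incident wave of constant direction, and proved that first order beams have error $O(k^{-5/6})$ on the fold caustic. The solution has size $k^{1/6}$ there, so the relative error is $O(k^{-1})$. They conjectured the same relative error at more general caustics.

In this paper we prove the conjecture, with no assumption on the type of the caustic. We consider
\begin{equation}\label{helm}
\Delta u+k^2n(x)^2u=0,\qquad x=(x_1,y)\in\R\times\R^{d-1},\quad d\ge2,
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(H1)] The index $n$ is smooth and positive, and $n^2-1$ has compact support in $\{x_1>0\}$. Every ray leaves each compact set in both directions.
\item[(H2)] A wave is incident from $x_1=-\infty$, with trace $A(y)e^{ikS_0(y)}$ on $x_1=0$. Here $A\in C_c^\infty(Z)$ for an open ball $Z\subset\R^{d-1}$, and $S_0$ is smooth and real with $|\nabla S_0|<1$ on $\bar Z$.
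\end{itemize}
The exact solution $u$ is defined in Section~\ref{s:exact} and the superposition $u_{GB}$ in Section~\ref{s:beams}. We write $u^B$ for the exact solution with $A$ replaced by another envelope $B$.

Let $K$ be a compact subset of a bounded open set $O\subset\R^d$. Let $Z_K$ be the set of $z\in\bar Z$ such that the ray through $(0,z)$ meets $K$. Waves have zeros, so we measure their local size by an average on the scale of the wavelength,
\[
\M_Nf(x)=k^d\int_O\frac{|f(x')|}{(1+k|x-x'|)^N}\,dx'.
\]
Our main result is as follows.

\begin{thm}\label{main}
Assume (H1) and (H2), and let $u_{GB}$ be a superposition of beams of order $p\ge1$. Let $B\in C_c^\infty(Z)$ have no zero in $Z_K\cap\supp A$. For every $N$ there is a constant $C$ such that, for all large $k$,
\begin{equation}\label{pointwise}
|u_{GB}(x)-u(x)|\le Ck^{-\lceil p/2\rceil}\M_Nu^B(x)+Ck^{-N},\qquad x\in K.
\end{equation}
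If $Z_K\cap\supp A$ is not empty, then also
\begin{equation}\label{norms}
\|u_{GB}-u\|_{L^q(K)}\le Ck^{-\lceil p/2\rceil}\|u^B\|_{L^q(O)},\qquad 1\le q\le\infty.
\end{equation}
\end{thm}

A suitable $B$ always exists. Unless $K$ meets a ray on which the envelope is about to vanish, that is, one from $\supp A\cap\{A=0\}$, we can take $B=A$. Then $u^B=u$, and for $p=1$ we obtain
\[
\|u_{GB}-u\|_{L^\infty(K)}\le Ck^{-1}\|u\|_{L^\infty(O)},
\]
which is the conjectured estimate. The caustic may be unstable, or may have infinitely many rays through one point.

Any bound on the exact wave now gives an absolute error bound. The classical growth rates at a fold, cusp, swallowtail and umbilic are $k^{1/6}$, $k^{1/4}$, $k^{3/10}$ and $k^{1/3}$ \cite{Duistermaat,Vainberg}. They give the errors $k^{-5/6}$, $k^{-3/4}$, $k^{-7/10}$ and $k^{-2/3}$ for first order beams. We will see that $u^B=O(k^{(d-1)/2})$ in all cases, so in the plane first order beams converge uniformly at every caustic. Moreover $u^B=O(1)$ in $L^2(O)$. Hence the $L^2$ error is $O(k^{-\lceil p/2\rceil})$, which for odd $p$ is better than the rate obtained in \cite{LRRT} for the source problem.

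For first order beams the estimate can be reversed, so the rate is optimal whatever the caustic.

\begin{thm}\label{sharp}
Assume (H1) and (H2), suppose that $Z_K\subset Z$, and use the first order beams \eqref{first}. There is an envelope $A$ with no zero in $Z_K$ such that, for every $N$ and all large $k$,
\[
|u(x)|\le Ck\,\M_N(u_{GB}-u)(x)+Ck^{-N},\qquad x\in K.
\]
\end{thm}

The medium of \cite{LR} is unbounded and its envelopes need not have compact support, so we treat that problem separately. The next theorem contains \cite[Theorem 1.1]{LR} as the case $x=x_c$ of its first assertion.

\begin{thm}\label{model}
Let $u$ and $u_{GB}$ be the exact solution and the first order superposition of \cite{LR} for $\Delta u+k^2(1-x)u=0$ in $\R^2$. Let the envelope $A$ be a Schwartz function, let the angle of incidence $\Theta$ lie in a compact subset of $(0,\pi/2)$, and put $x_c=\cos^2\Theta$. For every $R$ there is a constant $C$ such that
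\[
|u_{GB}(x,y)-u(x,y)|\le\frac{Ck^{-1}}{(k^{-2/3}+|x-x_c|)^{1/4}},\qquad |x|\le R,\quad y\in\R,\quad k\ge1.
\]
If $A\neq0$, then $k^{5/6}\|u_{GB}(x_c,\cdot)-u(x_c,\cdot)\|_{L^\infty}$ has a positive limit as $k\to\infty$.
\end{thm}

The proof of Theorem~\ref{main} uses no normal form for the caustic. We show that the exact solution is itself a superposition with the same phase as $u_{GB}$ and a slightly corrected amplitude. We then bound any such superposition by the local average of one whose amplitude does not vanish.

The tools have a long history. The integration by parts in Lemma~\ref{gain} comes from the theory of complex phase functions \cite{MS,LSV}. It was used for frozen Gaussians in \cite{SR}, and the resulting cancellation is the one exploited in \cite{Zheng}. Lemma~\ref{compare} is a pointwise form of the classical fact that a Lagrangian distribution with nonzero symbol generates the others under pseudodifferential operators. The formal link between beam superpositions and Maslov's theory goes back at least to Klime\v{s} \cite{Klimes}.

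Section~\ref{s:prelim} collects notation and standard results. Sections~\ref{s:exact} and~\ref{s:beams} define the exact and approximate solutions. Sections~\ref{s:phase}, \ref{s:int} and~\ref{s:sol} treat the phase, the oscillatory integrals and the representation of the exact solution. Theorems~\ref{main} and~\ref{sharp} are proved in Section~\ref{s:proof}, and Theorem~\ref{model} in Section~\ref{s:model}.

\section{Preliminaries}\label{s:prelim}

We put
\[
h=1/k,\qquad P=-h^2\Delta-n^2,\qquad \mu=\lceil p/2\rceil.
\]
The dot product on $\C^d$ is bilinear. A family $f(x;h)$ is \emph{negligible} on an open set if all its derivatives are $O(h^N)$ locally uniformly, for every $N$. We write $f\equiv g$ if $f-g$ is negligible. A \emph{symbol} is a family with an expansion $b\sim\sum_{j\ge0}h^jb_j$ in $C^\infty$. By Borel's lemma, any sequence $b_j$ with supports in a fixed closed set is the expansion of a symbol supported in that set.

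\subsection{Standard results}
In (T1) and (T2), $\phi$ is smooth with $\im\phi\ge0$, and $b\in C_c^\infty(\R^m)$.

\begin{itemize}
\item[(T1)] \cite[Theorem 7.7.1]{Hormander}. If $|\nabla\phi|^2+\im\phi\ge c>0$ on $\supp b$, then $\int be^{i\phi/h}=O(h^N)$ for every $N$. This is uniform for $b$ and $\phi$ in bounded sets of smooth functions.

\item[(T2)] \cite[Theorem 7.7.5]{Hormander}. Suppose $|\nabla\phi|^2+\im\phi$ vanishes only at $z_0$, and that $H=D^2\phi(z_0)$ is invertible. Let $g$ be $\phi$ minus its second order Taylor polynomial at $z_0$, and let $D=-i\partial$. Then
\begin{gather*}
(2\pi h)^{-m/2}\int be^{i\phi/h}\sim e^{i\phi(z_0)/h}\det(-iH)^{-1/2}\sum_{j\ge0}h^jL_jb,\\
L_jb=\sum_{l=0}^{2j}\frac{i^{-j}2^{-j-l}}{l!\,(j+l)!}\,(D\cdot H^{-1}D)^{j+l}(g^lb)(z_0).
\end{gather*}
If the data and $z_0$ depend smoothly on parameters, the integral is $e^{i\phi(z_0)/h}$ times a symbol in these parameters.

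\item[(T3)] \cite[Appendix E, Theorems E.33 and E.47]{DZ}. Let $f$ be bounded in $L^2_{\rm loc}$ by a power of $k$, and let $\WF(f)$ be its semiclassical wave front set, including points with infinite momentum. Then $f\equiv0$ if and only if $\WF(f)$ is empty. If $Pf\equiv0$ in an open set, then over that set $\WF(f)$ lies in $\{|\xi|=n(x)\}$ and is invariant under the flow \eqref{rays}. The same holds along any sequence $h\to0$.

\item[(T4)] \cite{Vainberg}; see also \cite[Section 4]{LRRT}. Assume (H1) and let $F$ be supported in a ball $\Omega$. For large $k$, the outgoing solution of $(\Delta+k^2n^2)v=F$ satisfies $\|v\|_{L^2(\Omega)}\le C_\Omega k^{-1}\|F\|_{L^2}$.
\end{itemize}

\subsection{Rays}
The rays and their phases solve
\begin{equation}\label{rays}
\gamma'=2\xi,\qquad \xi'=\nabla n^2(\gamma),\qquad S'=2n^2(\gamma),\qquad |\xi|=n(\gamma),
\end{equation}
where the prime denotes $\partial_s$. For $z\in\bar Z$ we take the data
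\[
\gamma(0,z)=(0,z),\qquad \xi(0,z)=\bigl(\sqrt{1-|\nabla S_0(z)|^2},\nabla S_0(z)\bigr),\qquad S(0,z)=S_0(z).
\]

\begin{lem}\label{lagr}
The map $\iota(s,z)=(\gamma,\xi)(s,z)$ is an injective immersion, and $dS=\xi\cdot d\gamma$.
\end{lem}

\begin{proof}
The map $\gamma$ is a local diffeomorphism at $s=0$. The flow preserves the rank of $d\iota$, so $\iota$ is an immersion. If $\iota(s,z)=\iota(\tilde s,\tilde z)$ with $s\le\tilde s$, then $\iota(s-\tilde s,z)=\iota(0,\tilde z)$. For negative parameter values the rays lie in $x_1<0$, so $s=\tilde s$ and $z=\tilde z$.

Clearly $S'=\xi\cdot\gamma'$. The quantity $\partial_zS-\xi\cdot\partial_z\gamma$ vanishes at $s=0$, and its $s$-derivative is $\partial_z(n^2(\gamma)-|\xi|^2)=0$.
\end{proof}

Fix an open ball $\Omega$ containing $\bar O$, $\supp(n^2-1)$ and $\{0\}\times\bar Z$. By (H1) there is an $s_1$ such that $\gamma(s,z)$ is at distance more than $1$ from $\Omega$ when $|s|\ge s_1-1$. We put
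\[
\Lambda=[-s_1,s_1]\times\bar Z.
\]
Then $\iota$ is an embedding of $\Lambda$. We also fix $s_0>0$ so small that $\gamma$ embeds $[-2s_0,2s_0]\times\bar Z$ into a part of $\Omega$ where $n=1$. On the image we regard $S$ as a function of $x$, and there $\nabla S=\xi$.

\section{The exact solution}\label{s:exact}

Choose $\kappa\in C_c^\infty(\{|\eta|<1\})$ equal to one near $\nabla S_0(\bar Z)$. The incident wave is the solution of the free equation given by
\begin{equation}\label{uinc}
u_\inc(x)=(2\pi h)^{1-d}\iint e^{i(x_1\sqrt{1-|\eta|^2}+(y-z)\cdot\eta+S_0(z))/h}\kappa(\eta)A(z)\,dz\,d\eta.
\end{equation}
The cutoff removes the evanescent modes, which make a negligible contribution to $Ae^{ikS_0}$. The exact solution is the solution $u=u_\inc+u_{\rm sc}$ of \eqref{helm} for which $u_{\rm sc}$ satisfies the outgoing radiation condition.

\begin{lem}\label{exact}
The following statements hold.
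\begin{itemize}
\item[(a)] $\|u\|_{L^2(\Omega)}\le C$.
\item[(b)] Every point of $\WF(u_\inc)$ has the form $\bigl((0,z)+2s\xi(0,z),\,\xi(0,z)\bigr)$ with $s\in\R$ and $z\in\supp A$.
\item[(c)] Near $\{0\}\times Z$ we have $u_\inc\equiv e^{ikS}w_\inc$, where $w_\inc$ is a symbol and $w_\inc(0,y)\equiv A(y)$.
\item[(d)] If the half-line $\{x-t\xi:t\ge0\}$ misses $\supp(n^2-1)$, then $(x,\xi)\notin\WF(u_{\rm sc})$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\chi_0\in C_c^\infty(\Omega)$ equal one near $\supp(n^2-1)$. Then $u=(1-\chi_0)u_\inc+v$, where $v$ is outgoing and $(\Delta+k^2n^2)v=[\Delta,\chi_0]u_\inc$. By Plancherel's theorem in $y$, both $u_\inc$ and $h\nabla u_\inc$ are bounded in $L^2(\Omega)$. Now apply (T4).

(b) The phase in \eqref{uinc} is stationary in $(z,\eta)$ exactly when $\eta=\nabla S_0(z)$ and $x=(0,z)+2s\xi(0,z)$ for some $s$. Its $x$-gradient there is $\xi(0,z)$. The claim follows from (T1).

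(c) For $x$ near a point of $\{0\}\times Z$ the stationary point is unique. It is nondegenerate, as one sees at $x_1=0$, and the critical value is $S_0(z)+2s=S(x)$. So (T2) applies. By (T1), the scaled Fourier transform of $Ae^{ikS_0}$ is $O(h^N(1+|\eta|)^{-N})$ on $\supp(1-\kappa)$. This gives the trace.

(d) The function $u_{\rm sc}$ is the convolution of $k^2(1-n^2)u$ with the free outgoing fundamental solution. On compact sets away from the origin, the latter is $e^{ik|x|}$ times a function whose derivatives are all bounded by one fixed power of $k$. By hypothesis, $(x-x')/|x-x'|\ne\xi$ for all $x'\in\supp(n^2-1)$. Apply (T1) in the variable $x$, and use (a).
\end{proof}

\section{Construction of the Gaussian beam approximation}\label{s:beams}

To evaluate a beam at $x$, one must select a parameter $s$ on its central ray. Let $\nu(s,z)$ be any smooth real vector field with $\nu\cdot\xi\ne0$. We put
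\[
r=x-\gamma(s,z),\qquad T=\{(s,z,x):(s,z)\in\Lambda,\ \nu\cdot r=0,\ |r|\le\varepsilon\}.
\]
The choice $\nu=\xi$ gives the nearest point on the ray, and a constant $\nu$ gives the rule used in \cite{LR}. We have $\partial_s(\nu\cdot r)=\nu'\cdot r-2\nu\cdot\xi\ne0$ if $\varepsilon<1$ is small. Hence $(x,z)$ are local coordinates on $T$. For functions on $T$, the derivatives $\nabla=\nabla_x$, $\Delta$ and $\partial_z$ refer to these coordinates. We identify $\Lambda$ with $\{r=0\}$.

A family of beams of order $p$ consists of a smooth phase $\Psi$ and an amplitude $a=\sum_{j<\mu}h^ja_j$ on $T$, with the following properties.

\begin{itemize}
\item[(G1)] On $\Lambda$ we have $\Psi=S$ and $\nabla\Psi=\xi$, and the imaginary part of $M=D_x^2\Psi$ is positive definite on $\xi^\perp$. Moreover,
\[
E:=\nabla\Psi\cdot\nabla\Psi-n^2=O(|r|^{p+2}).
\]

\item[(G2)] The $a_j$ are smooth and vanish for $z\notin\supp A$. With $\T=2\nabla\Psi\cdot\nabla+\Delta\Psi$ and $a_{-1}=0$,
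\[
\T a_j-i\Delta a_{j-1}=O(|r|^{p-2j}),\qquad 0\le j<\mu.
\]

\item[(G3)] For $x=(0,y)$, with $s$ near $0$ and $y$ near $z$,
\begin{gather*}
\Psi=S_0(y)+\tfrac12(y-z)\cdot H(y-z)+O(|y-z|^{p+2}),\\
a_0=\det(-iH)^{1/2}A(y)+O(|y-z|^p),\qquad a_j=O(|y-z|^{p-2j})\quad(j\ge1).
\end{gather*}
Here $H=H(z)$ is smooth and symmetric with $\im H>0$, and $H$ is constant if $p\ge2$.
\end{itemize}

These are the usual conditions. They are met by solving ODEs along the rays for the Taylor coefficients of $\Psi$ and $a_j$; see \cite{Ralston} and \cite[Section 2]{LRRT}. The standard first order beams are
\begin{equation}\label{first}
\Psi=S+\xi\cdot r+\tfrac12r\cdot Mr,\qquad a=A(z)\,\tilde a(s,z),
\end{equation}
where $M'=D^2n^2(\gamma)-2M^2$ and $M\gamma'=\xi'$, while $\tilde a'=-\tr(M)\tilde a$ and $\tilde a(0,z)=\det(-iH(z))^{1/2}$.

By an \emph{amplitude} we mean a symbol $b$ on $T$ that vanishes for $z$ outside a compact subset of $Z$. It is \emph{supported over} a closed set $F\subset\Lambda$ if it vanishes when $(s,z)\notin F$. Its \emph{principal part} is $b^\circ=b_0|_\Lambda$. Functions of $(s,z)$ are also regarded as functions on $T$.

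Let $\chi(r)$ be a smooth cutoff, equal to one near $0$ and supported in $|r|<\varepsilon$. For $x\in\Omega$ we define
\[
I[b](x)=(2\pi h)^{-(d-1)/2}\int_Z\ \sum_{s:\,(s,z,x)\in T}\chi(r)\,b\,e^{i\Psi/h}\,dz,
\qquad u_{GB}=I[a].
\]
The number of terms in the sum is bounded. There can be several, since a ray may pass near $x$ more than once. A partition of unity on $T$ turns $I[b]$ into a finite sum of ordinary integrals in $z$.

\section{Properties of the phase}\label{s:phase}

The next lemma is the reason why caustics play no role in the argument. It holds at every point of $\Lambda$, whatever the rank of $d\gamma$.

\begin{lem}\label{phase}
On $\Lambda$ we have $\partial_z\Psi=0$. If $\varepsilon$ is small enough, there are a constant $c>0$ and a smooth complex $d\times(d-1)$ matrix $\Gamma$ on $T$ such that
\[
\im\Psi\ge c|r|^2,\qquad r=\Gamma\,\partial_z\Psi.
\]
\end{lem}

\begin{proof}
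Differentiating $\nabla\Psi(\gamma,z)=\xi$ in $s$ gives $M\gamma'=\xi'$, which is real. Thus $\im M$ is positive semidefinite, with kernel spanned by $\gamma'$. It is therefore positive definite on $\nu^\perp$, and Taylor's formula gives the first inequality.

Differentiating $\Psi(\gamma,z)=S$ in $z$, and using $dS=\xi\cdot d\gamma$, gives $\partial_z\Psi=0$ on $\Lambda$. Differentiating $\nabla\Psi(\gamma,z)=\xi$ in $z_j$ gives
\[
\omega_j:=\nabla\partial_{z_j}\Psi|_\Lambda=\partial_{z_j}\xi-M\partial_{z_j}\gamma .
\]
Since $\partial_{z_j}\Psi$ vanishes along each ray, $\omega_j\cdot\gamma'=0$.

We claim that the $\omega_j$ are linearly independent over $\C$. Suppose $\sum c_j\omega_j=0$, and set $V=\sum c_j\partial_{z_j}\gamma$ and $W=\sum c_j\partial_{z_j}\xi$. Then $W=MV$. Because $\xi\cdot d\gamma$ is exact, the real matrix $(\partial_{z_i}\gamma\cdot\partial_{z_j}\xi)$ is symmetric, so $\bar V\cdot W$ is real. Hence $\bar V\cdot(\im M)V=0$. It follows that $V=c_0\gamma'$ for some $c_0\in\C$, and then $W=c_0\xi'$. As $\iota$ is an immersion, all $c_j$ vanish.

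The common kernel of the $\omega_j$ is therefore $\C\gamma'$. By Taylor's formula at fixed $(s,z)$, we have $\partial_z\Psi=Gr$, where $G$ is a smooth family of linear maps from $\nu^\perp\otimes\C$ to $\C^{d-1}$. On $\Lambda$ it is the map $v\mapsto(\omega_j\cdot v)_j$, which is bijective because $\nu\cdot\gamma'\neq0$. So $G$ is bijective on $T$ for small $\varepsilon$, and we take $\Gamma=G^{-1}$.
\end{proof}

From now on $\varepsilon$ is fixed as in the lemma. Terms in which a derivative falls on $\chi$ are then exponentially small.

\section{Estimates of oscillatory integrals}\label{s:int}

We first show that each zero of the amplitude on $\Lambda$ is worth half a power of $h$, with the total rounded up.

\begin{lem}\label{gain}
Let $b$ be an amplitude supported over $F$.
\begin{itemize}
\item[(a)] We have $h^{|\alpha|}\partial^\alpha I[b]=O(h^{-(d-1)/2})$ and $\WF(I[b])\subset\iota(F)$.
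\item[(b)] If $b$ is independent of $h$ and $b=O(|r|^m)$, then $I[b]\equiv h^{\lceil m/2\rceil}I[\tilde b]$.
\item[(c)] In general, $I[b]\equiv I[b^\circ]+hI[\tilde b]$.
\end{itemize}
In (b) and (c), $\tilde b$ denotes some amplitude supported over $F$.
\end{lem}

\begin{proof}
The bound in (a) follows from $\im\Psi\ge0$. For the wave front set, apply (T1) in $x$ to the phase $\Psi-x\cdot\xi_*$, dividing it by $|\xi_*|$ when $\xi_*$ is large. This phase is real and stationary only when $r=0$ and $\xi(s,z)=\xi_*$.

For (b), let $m\ge1$. Taylor's formula at fixed $(s,z)$ gives $b=\sum_lr_lb_{(l)}$, with $b_{(l)}=O(|r|^{m-1})$ supported over $F$. We insert $r=\Gamma\partial_z\Psi$ and integrate by parts in $z$ to get
\begin{equation}\label{ibp}
I[b]\equiv ih\,I\Bigl[\sum_{l,j}\partial_{z_j}(\Gamma_{lj}b_{(l)})\Bigr].
\end{equation}
The new amplitude is supported over $F$ and vanishes to order $\max(m-2,0)$. The step can thus be performed $\lceil m/2\rceil$ times. Part (c) is (b) applied to $b_0-b^\circ$ with $m=1$.
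\end{proof}

Next we consider the incoming part of a superposition. Let $\tau(s)$ be smooth, equal to one for $|s|\le s_0$ and zero for $|s|\ge2s_0$.

\begin{lem}\label{trace}
Let $b$ be an amplitude that vanishes for $z\notin\supp A$. Near $\{0\}\times Z$ we have $I[\tau b]\equiv e^{ikS}\W b$ for a symbol $\W b$. The coefficients of $\W b(0,y)$ vanish for $y\notin\supp A$, and the leading one is $\det(-iH(y))^{-1/2}b^\circ(0,y)$. For the beam amplitude,
\[
\W a(0,y)=A(y)+O(h^\mu).
\]
\end{lem}

\begin{proof}
For $x$ near $\{0\}\times Z$ there is exactly one point $(s,z)$ with $|s|\le2s_0$ and $\gamma(s,z)=x$. By Lemma~\ref{phase} it is a critical point of $\Psi$ in $z$, and $\im\Psi>0$ at all other points. The critical value is $S(x)$. When $x=(0,y)$, the critical point is $z=y$ and the Hessian is $H(y)$, by (G3). So (T2) applies. It gives all the claims except the last one for $p\ge2$.

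In that case $H$ is constant, and the function $g$ in (T2) vanishes to order $p+2$. A term of $L_j$ with $l\ge1$ is nonzero only if $2(j+l)\ge l(p+2)$, which forces $j\ge\mu$. The term with $l=0$ involves only derivatives of order $2j$. By (G3), its contribution to $h^{j+m}L_ja_m$ vanishes when $0<2(j+m)<p$. Only $L_0a_0$ remains below order $h^\mu$, and it contributes $A(y)$.
\end{proof}

The last lemma of this section turns a comparison of amplitudes into a comparison of waves.

\begin{lem}\label{compare}
Let $b$ and $e$ be amplitudes, with $b$ supported over a compact set $F\subset[-s_1,s_1]\times Z$. Suppose that $e^\circ\ne0$ on $F\cap\gamma^{-1}(K)$. Then, for every $N$ and all small $h$,
\[
|I[b](x)|\le C\M_NI[e](x)+Ch^N,\qquad x\in K.
\]
\end{lem}

\begin{proof}
Let $V$ be the open set of interior points of $\Lambda$ where $e^\circ\ne0$ and $\gamma\in O$. It contains the compact set $F\cap\gamma^{-1}(K)$. Multiply $b$ by a function in $C_c^\infty(V)$ that equals one near this compact set. On $K$ this changes $I[b]$ by an exponentially small term, because $|r|$ is bounded below in the discarded part. We may thus assume that $b$ is supported over a compact subset of $V$.

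Since $\iota$ is an embedding, there is a $\beta\in C_c^\infty(O\times\R^d)$ such that $\iota^{-1}(\supp\beta)$ is a compact subset of $V$ and $\beta\circ\iota=b^\circ/e^\circ$ on $V$. Define
\[
\check\beta(x,t)=(2\pi)^{-d}\int\beta(x,\xi)e^{-it\cdot\xi}\,d\xi,\qquad
\mathcal Bf(x)=\int_{|t|\le h^{-1/8}}\check\beta(x,t)f(x+ht)\,dt.
\]
For small $h$, only values of $f$ in $O$ enter. Since $\check\beta$ decays rapidly in $t$,
\begin{equation}\label{kernel}
|\mathcal Bf|\le C\M_Nf .
\end{equation}
We claim that there is an amplitude $b_*$, supported over a compact subset of $V$, such that
\begin{equation}\label{claim}
\mathcal BI[e]=I[b_*]+O(h^N)\quad\text{on }K,\qquad b_*^\circ=b^\circ .
\end{equation}

To prove this we use a partition of unity and work in one coordinate patch of $T$. There $s$, $r$ and $\xi=\xi(s,z)$ are smooth functions of $(x,z)$. When $x$ is replaced by $x+ht$, the vector $r$ changes by $O(h^{7/8})$. Hence the region $|r(x,z)|>h^{1/4}$ contributes $O(\exp(-ch^{-1/2}))$ to all the integrals. In the remaining region the cutoff $\chi$ equals one, and
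\[
\Psi(x+ht,z)=\Psi(x,z)+ht\cdot\xi+h\rho,\qquad
\rho=t\cdot(\nabla\Psi-\xi)+O(h|t|^2).
\]
Since $\nabla\Psi-\xi=O(|r|)$, we have $\rho=O(h^{1/8})$.

We now Taylor expand $e^{i\rho}$ in $\rho$, and both $\rho$ and the amplitude in $ht$. This gives a finite sum
\[
e(x+ht,z)\,e^{i\rho}=\sum_\alpha t^\alpha e_{(\alpha)}(x,z;h)+O(h^{N+d}),
\]
with symbols $e_{(\alpha)}$ and $e_{(0)}=e$. For $\alpha\ne0$, each term of $e_{(\alpha)}$ contains a factor $h$ or a component of $\nabla\Psi-\xi$, so $e_{(\alpha)}^\circ=0$.

Multiply by $\check\beta(x,t)e^{it\cdot\xi}$ and integrate in $t$. The integration may be extended to $\R^d$ at a cost $O(h^{N+d})$. We obtain the amplitude
\[
\sum_\alpha e_{(\alpha)}\,\bigl((-i\partial_\xi)^\alpha\beta\bigr)(\gamma+r,\xi).
\]
Finally, replace each derivative of $\beta$ by its Taylor polynomial in $r$ of degree $4(N+d)$. The error is $O(h^{N+d})$, because $|r|\le h^{1/4}$. The resulting amplitude $b_*$ is supported over $\iota^{-1}(\supp\beta)$, and its principal part is $(\beta\circ\iota)e^\circ=b^\circ$. This proves \eqref{claim}.

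By \eqref{claim} and Lemma~\ref{gain}(c),
\[
I[b]=\mathcal BI[e]+hI[\tilde b]+O(h^N)\quad\text{on }K,
\]
where $\tilde b$ is again supported over a compact subset of $V$. We repeat the argument with $\tilde b$. After $N+d$ steps the remainder is $O(h^N)$ by Lemma~\ref{gain}(a), and all other terms are bounded by \eqref{kernel}.
\end{proof}

\section{Solution estimates}\label{s:sol}

In this section all amplitudes vanish for $z\notin\supp A$. Differentiation under the integral sign gives
\begin{equation}\label{PI}
PI[b]\equiv I[Eb-ih\T b-h^2\Delta b].
\end{equation}

\begin{lem}\label{residual}
There is an amplitude $b$ such that $PI[a]\equiv h^{\mu+1}I[b]$. If $c=c(s,z)$ is smooth, there is an amplitude $\tilde b$ such that
\[
PI[c]\equiv-ihI[c'+\tr(M)c]+h^2I[\tilde b].
\]
\end{lem}

\begin{proof}
For the beam amplitude, the argument of $I$ in \eqref{PI} is
\[
Ea-i\sum_{j<\mu}h^{j+1}(\T a_j-i\Delta a_{j-1})-h^{\mu+1}\Delta a_{\mu-1}.
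\]
We apply Lemma~\ref{gain}(b) with (G1) and (G2). The first term gives the power $\lceil(p+2)/2\rceil=\mu+1$ of $h$. The $j$th term of the sum gives $j+1+\lceil(p-2j)/2\rceil=\mu+1$.

For the second claim, note that $Ec=O(|r|^3)$ and $\T c=c'+\tr(M)c+O(|r|)$, and use Lemma~\ref{gain}(b) again.
\end{proof}

We can now write the exact solution as a superposition of beams.

\begin{prop}\label{repr}
There is a symbol $c=c(s,z;h)$, vanishing for $z\notin\supp A$, such that
\[
u\equiv I[a+h^\mu c]=u_{GB}+h^\mu I[c]\quad\text{in }\Omega.
\]
\end{prop}

\begin{proof}
\emph{Step 1: correction of the amplitude.} We construct $c_j(s,z)$ so that $a^{(j)}=a+\sum_{l<j}h^{\mu+l}c_l$ satisfies
\begin{equation}\label{induct}
PI[a^{(j)}]\equiv h^{\mu+j+1}I[b],\qquad
\W a^{(j)}(0,y)=A(y)+h^{\mu+j}\bigl(g(y)+O(h)\bigr),
\end{equation}
for some amplitude $b$ and some smooth $g$ supported in $\supp A$, both depending on $j$. For $j=0$ this holds by Lemmas~\ref{residual} and~\ref{trace}. Given \eqref{induct}, we solve the linear ODE
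\begin{equation}\label{ode}
c_j'+\tr(M)c_j=-ib^\circ,\qquad c_j(0,z)=-\det(-iH(z))^{1/2}g(z).
\end{equation}
The solution is smooth on $\Lambda$ and vanishes for $z\notin\supp A$. Lemmas~\ref{gain}(c), \ref{trace} and~\ref{residual} then give \eqref{induct} for $j+1$.

Take $c\sim\sum h^jc_j$, and put $a^\infty=a+h^\mu c$ and $f=I[a^\infty]$. By Lemma~\ref{gain}(a), $Pf\equiv0$ in $\Omega$. Moreover, $\W a^\infty(0,y)\equiv A(y)$.

\emph{Step 2: the incoming wave.} Write $f=f_++f_-$ with $f_+=I[\tau a^\infty]$. Over a small neighbourhood of $\{0\}\times Z$, the set $\WF(f_+)$ lies in $\iota(\{|s|<s_0\})$, while $\WF(f_-)$ lies in $\iota(\{|s|\ge s_0\})$. These sets are disjoint and $Pf_+\equiv-Pf_-$. Hence $Pf_+\equiv0$ in that neighbourhood.

By Lemmas~\ref{exact}(c) and~\ref{trace}, we have there $f_+-u_\inc\equiv e^{ikS}w$ for a symbol $w\sim\sum h^jw_j$, and all $w_j$ vanish on $x_1=0$. The equation $P(e^{ikS}w)\equiv0$ says that
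\[
2\nabla S\cdot\nabla w_j+(\Delta S)w_j=i\Delta w_{j-1},\qquad w_{-1}=0.
\]
These are ODEs along the rays, so by induction all $w_j$ vanish near $\{0\}\times Z$. Thus $\iota(0,z)\notin\WF(f-u_\inc)$ for $z\in Z$. Also $\iota(0,z)\notin\WF(u_{\rm sc})$ by Lemma~\ref{exact}(d). Therefore
\begin{equation}\label{start}
\iota(0,z)\notin\WF(u-f),\qquad z\in Z.
\end{equation}

\emph{Step 3: propagation.} We have $P(u-f)\equiv0$ in $\Omega$, and (T3) applies by Lemmas~\ref{exact}(a) and~\ref{gain}(a). Suppose $\WF(u-f)$ has a point over $\Omega$, and follow its ray backwards. By (H1) the ray reaches $\partial\Omega$, near which it is a straight line. Just before it leaves $\Omega$, we find a point $(x_*,\xi_*)\in\WF(u-f)$ whose half-line $\{x_*-t\xi_*:t\ge0\}$ misses both $\supp(n^2-1)$ and $\{0\}\times\bar Z$.

By Lemma~\ref{exact}(d), this point belongs to $\WF(u_\inc)$ or to $\WF(f)$. By Lemmas~\ref{exact}(b) and~\ref{gain}(a), it equals $((0,z)+2s\xi(0,z),\xi(0,z))$ or $\iota(s,z)$, for some $s$ and some $z\in\supp A$. In either case $s<0$, since otherwise the half-line would pass through $(0,z)$. For $s<0$ the two expressions agree.

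The segment from $x_*$ to $(0,z)$ lies in $\Omega$. So (T3) gives $\iota(0,z)\in\WF(u-f)$, contrary to \eqref{start}. Hence $u\equiv f$ in $\Omega$.
\end{proof}

\begin{rem}
The proposition and Lemma~\ref{gain}(a) give the bound $u=O(k^{(d-1)/2})$ quoted in the introduction. They also show that first order beams reach any prescribed order of accuracy, caustics included, if finitely many of the corrections \eqref{ode} are added to their amplitude.
\end{rem}

\section{Proof of the main results}\label{s:proof}

\subsection{Proof of Theorem~\ref{main}}
By Proposition~\ref{repr},
\begin{equation}\label{err}
u_{GB}-u\equiv-h^\mu I[c],
\end{equation}
where $c$ is supported over $F=[-s_1,s_1]\times\supp A$.

Let $a^B(s,z)$ solve $(a^B)'+\tr(M)a^B=0$ with $a^B(0,z)=\det(-iH(z))^{1/2}B(z)$. The same phase $\Psi$, together with $a^B$, satisfies (G1)--(G3) with $p=1$ and envelope $B$. A second application of Proposition~\ref{repr} gives $u^B\equiv I[e]$, with $e^\circ=a^B$.

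The function $a^B$ has no zero on a ray with $B(z)\ne0$, and hence none on $F\cap\gamma^{-1}(K)$. Lemma~\ref{compare} yields
\[
|I[c]|\le C\M_Nu^B+Ch^N\quad\text{on }K.
\]
Together with \eqref{err}, this proves \eqref{pointwise}.

For $N>d$, Young's inequality gives $\|\M_Nf\|_{L^q(K)}\le C\|f\|_{L^q(O)}$. To obtain \eqref{norms} it remains to absorb the term $Ck^{-N}$. For this it suffices that $\|u^B\|_{L^1(O)}\ge h^{N_0}$ for some $N_0$ and all small $h$.

If this fails, there is a sequence $h\to0$ along which $\|u^B\|_{L^1(O)}$ decays faster than every power of $h$. Along this sequence $\WF(u^B)$ has no point over $O$. Choose $z\in Z_K\cap\supp A$. Its ray meets $O$, so $\iota(0,z)\notin\WF(u^B)$ by (T3). But $B(z)\ne0$, so parts (c) and (d) of Lemma~\ref{exact} show that $\iota(0,z)\in\WF(u^B)$ along every sequence. This contradiction completes the proof.\qed

\subsection{Proof of Theorem~\ref{sharp}}
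We determine how $c^\circ=c_0$ depends on $A$. It solves \eqref{ode}, where $b$ and $g$ are given by \eqref{induct} with $j=0$ and $\mu=1$. By \eqref{PI} and \eqref{first},
\[
PI[a]\equiv I\bigl[A(z)\,(E\tilde a-ih\T\tilde a-h^2\Delta\tilde a)\bigr].
\]
To reach $h^2I[b]$ we apply \eqref{ibp} twice to the first term and once to the second. A second derivative of $A$ appears only if both $z$-derivatives in the first term fall on $A$. Since $E=O(|r|^3)$, its coefficient is then $O(|r|)$. Hence $b^\circ$ is a linear combination of $A$ and $\partial_zA$, with smooth coefficients independent of $A$.

The formula for $L_1$ in (T2) shows that $g=\frac i2\tr(H^{-1}D^2A)$, up to terms of the same kind.

Now choose $A\in C_c^\infty(Z)$ equal to $e^{\lambda z_1}$ near the compact set $Z_K$. By \eqref{ode},
\[
c^\circ=-e^{\lambda z_1}\Bigl(\frac i2(H^{-1})_{11}\,\tilde a\,\lambda^2+O(\lambda)\Bigr),\qquad\lambda\to\infty,
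\]
uniformly on $[-s_1,s_1]\times Z_K$. Here $\tilde a\ne0$, and $(H^{-1})_{11}\ne0$ because $\im H^{-1}$ is negative definite. We fix $\lambda$ so large that $c^\circ$ has no zero on this set.

Lemma~\ref{compare}, with $b=a+hc$ and $e=c$, then gives $|u|\le C\M_NI[c]+Ch^N$ on $K$. The theorem follows from \eqref{err}.\qed

\section{The fold caustic in a linear medium}\label{s:model}

We now prove Theorem~\ref{model}. Here $x$ and $y$ are real variables, and $\equiv$ means equality up to $O(h^N)$ for every $N$, uniformly in $|x|\le R$, $y$, $\Theta$ and the parameter $t$ below. Both $u$ and $u_{GB}$ are bounded for bounded $k$, so we may take $k$ large.

\subsection{The two solutions}
Put $\xi_0=\cos\Theta$, $\eta_0=\sin\Theta$, and
\begin{gather*}
\delta=x_c-x,\qquad w=\theta^2-\delta,\qquad Y=y-2\xi_0\eta_0,\qquad f(\theta)=A(Y-2\eta_0\theta),\\
m_0=\frac1{\eta_0^2}\Bigl(\frac{i}{1+2i\xi_0}-\xi_0\Bigr),\qquad
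Q=1+2m_0\theta-\frac{\theta^2}{\eta_0^2},\qquad
m=\frac{m_0-\theta/(2\eta_0^2)}{Q},\\
\phi_t=\delta\theta-\frac{\theta^3}3+\frac t2mw^2\quad(0\le t\le1),\qquad
\mathcal E=\sqrt{\frac{k\xi_0}{\pi}}\,e^{-i\pi/4}e^{ik(\eta_0y+2\xi_0^3/3)}.
\end{gather*}
In the notation of \cite{LR}, $Q=q(\xi_0+\theta)/q(\xi_0)$ and $m=m_{11}(\xi_0+\theta)$. The solutions defined in Sections 3 and 4 of that paper are
\begin{align}
u_{GB}&=\mathcal E\int fQ^{-1/2}e^{ik\phi_1}\,d\theta,\label{mGB}\\
u&=\frac{e^{ik\eta_0y}}{\sqrt{2\pi}}\int\frac{\bar\alpha\Ai(k^{2/3}(x-X))}{\Ai(\alpha k^{2/3}X)}\,\hat A(\sigma)e^{i\sigma y}\,d\sigma.\label{mex}
\end{align}
Here $\alpha=e^{i\pi/3}$, $X=1-(\eta_0+h\sigma)^2$, and $\hat A$ is the unitary Fourier transform of $A$. The square root is the principal one, and \eqref{mGB} results from the substitution $z=Y-2\eta_0\theta$ in the superposition integral.

Since $\im m_0>0$, the value $Q(\theta)$ is real only at $\theta=0$, where it equals $1$. A direct computation gives $2\theta m=1-1/Q$ and $\im m=\im m_0/|Q|^2$. In particular $\im\phi_t\ge0$. Moreover,
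\[
\partial_\theta\phi_t=-wg_t,\qquad g_t=G_t-\tfrac t2m'w,\qquad G_t=1-2t\theta m=1-t+t/Q,
\]
where the prime now denotes $\partial_\theta$. The function $G_t$ takes no value in $(-\infty,0]$. We can therefore fix $\varepsilon>0$ such that $|g_t|\ge c>0$ when $|w|\le\varepsilon$.

Let $\chi$ be a smooth cutoff supported in $(-\varepsilon,\varepsilon)$ and equal to one on $[-\varepsilon/2,\varepsilon/2]$. We define
\[
J_t[b]=\int\chi(w)\,b\,e^{ik\phi_t}\,d\theta,\qquad D_tb=\partial_\theta(b/g_t).
\]
On the support of the integrand $\theta$ is bounded, and norms of $b$ are taken over this set.

\begin{lem}\label{J}
The following statements hold uniformly in $t$.
\begin{itemize}
\item[(a)] If $b$ is bounded in $C^\infty$, then $J_t[wb]\equiv-ihJ_t[D_tb]$.
\item[(b)] $|J_t[b]|\le C\|b\|_{C^1}h^{1/2}(h^{2/3}+|\delta|)^{-1/4}$.
\item[(c)] If $\delta=0$, then $h^{-1/3}J_t[b]\to2\pi\Ai(0)b(0)$, uniformly for $b$ bounded in $C^1$.
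\end{itemize}
\end{lem}

\begin{proof}
Part (a) is an integration by parts. The term containing $\chi'$ is negligible by (T1).

For (b), the set $\{|w|\le\lambda\}$ has measure at most $C\lambda(\lambda+|\delta|)^{-1/2}$. On its complement, $1/w$ is bounded by $1/\lambda$ and has total variation at most $C/\lambda$. One integration by parts thus bounds the integral over the complement by $C\|b\|_{C^1}h/\lambda$. Now take $\lambda=h^{1/2}(h^{2/3}+|\delta|)^{1/4}$, which is at least $h^{2/3}$.

For (c), substitute $\theta=h^{1/3}v$. By the bound just obtained, the region $|v|>L$ contributes $O(L^{-2})$ to $h^{-1/3}J_t[b]$. On $|v|\le L$, the integrand converges uniformly to $b(0)e^{-iv^3/3}$. Let $h\to0$ and then $L\to\infty$.
\end{proof}

\subsection{The superposition}
For $|w|\ge\varepsilon/2$ we have $|Q|\le C|w|$, and so $\im\phi_1\ge c>0$. Also $\|f\|_{L^1}\le C$. Therefore $u_{GB}\equiv\mathcal EJ_1[fQ^{-1/2}]$.

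We deform $\phi_1$ into the Airy phase $\phi_0$, using the amplitudes $b_t=fG_t^{1/2}$. They satisfy $b_0=f$, $b_1=fQ^{-1/2}$ and $\partial_tb_t=-\theta mb_t/G_t$. By Lemma~\ref{J}(a),
\[
\frac d{dt}J_t[b_t]=J_t\Bigl[\partial_tb_t+\frac{ik}2mw^2b_t\Bigr]\equiv J_t\Bigl[\partial_tb_t+\frac12D_t(mwb_t)\Bigr].
\]
The last amplitude is divisible by $w$. Indeed, it equals
\[
\theta mb_t\Bigl(\frac1{g_t}-\frac1{G_t}\Bigr)+\frac w2D_t(mb_t)=we_t,\qquad
e_t=\frac{t\theta mm'b_t}{2g_tG_t}+\frac12D_t(mb_t).
\]
We use Lemma~\ref{J}(a) once more and integrate in $t$ to obtain
\begin{equation}\label{GBexp}
u_{GB}\equiv\mathcal E\Bigl(J_0[f]-ih\int_0^1J_t[D_te_t]\,dt\Bigr).
\end{equation}
The functions $D_te_t$ are bounded in $C^\infty$, uniformly in $y$. At $\theta=\delta=0$, the value of $D_te_t$ is a linear combination of $f(0)$, $f'(0)$ and $f''(0)$, in which $f''(0)$ has the coefficient $m_0/2$.

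\subsection{The exact solution}
For real $s$, the function $\Ai(s)$ is bounded and $|\Ai(\alpha s)|\ge c(1+|s|)^{-1/4}$; see \cite[Lemma 9.1]{LR}. The quotient in \eqref{mex} is therefore polynomially bounded in $k$ and $\sigma$, and the region $|\sigma|>k^{1/4}$ is negligible.

For $|\sigma|\le k^{1/4}$, the number $X$ is close to $\xi_0^2$, and
\[
\tfrac23kX^{3/2}=\tfrac23k\xi_0^3-2\xi_0\eta_0\sigma+h\sigma^2\frac{\eta_0^2-\xi_0^2}{\xi_0}+O(h^2|\sigma|^3).
\]
On the ray $\arg\zeta=\pi/3$ we have \cite[9.7.5]{DLMF}
\[
\Ai(\zeta)=\frac{e^{-\frac23\zeta^{3/2}}}{2\sqrt\pi\,\zeta^{1/4}}\Bigl(1-\frac5{48}\zeta^{-3/2}+O(|\zeta|^{-3})\Bigr).
\]
It follows that
\[
\frac{\bar\alpha}{\Ai(\alpha k^{2/3}X)}=2\sqrt{\pi\xi_0}\,k^{1/6}e^{-i\pi/4}e^{2ik\xi_0^3/3-2i\xi_0\eta_0\sigma}\bigl(1+h\rho(\sigma)+O(h^2(1+\sigma^4))\bigr),
\]
where $\rho$ is a polynomial of degree at most two, whose $\sigma^2$-coefficient is $i(\eta_0^2-\xi_0^2)/\xi_0$.

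The Airy integral gives
\[
\Ai(k^{2/3}(x-X))\equiv\frac{k^{1/3}}{2\pi}J_0\bigl[e^{-2i\eta_0\sigma\theta}e^{-ih\sigma^2\theta}\bigr].
\]
The cutoff $\chi(w)$ can be inserted here by repeated integration by parts. Indeed, the full phase is cubic, and its derivative has modulus at least $k|w|/2$ when $|w|\ge\varepsilon/2$.

We expand $e^{-ih\sigma^2\theta}$ to first order and integrate in $\sigma$. Since $\hat A$ decays rapidly,
\begin{equation}\label{exexp}
u\equiv\mathcal EJ_0[f+hf_1+h^2f_2],\qquad f_1(\theta)=\bigl(\rho(-i\partial)A+i\theta A''\bigr)(Y-2\eta_0\theta),
\end{equation}
where $f_2$ is bounded in $C^1$, uniformly in $y$ and $h$.

\subsection{Proof of Theorem~\ref{model}}
Subtracting \eqref{exexp} from \eqref{GBexp} gives
\[
u_{GB}-u\equiv h\mathcal E\Bigl(-i\int_0^1J_t[D_te_t]\,dt-J_0[f_1+hf_2]\Bigr).
\]
Since $|\mathcal E|=(k\xi_0/\pi)^{1/2}$, Lemma~\ref{J}(b) proves the first assertion.

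For $x=x_c$, Lemma~\ref{J}(c) shows that
\[
k^{5/6}|u_{GB}(x_c,y)-u(x_c,y)|\longrightarrow2\sqrt{\pi\xi_0}\,\Ai(0)\,|(\mathcal DA)(Y)|
\]
uniformly in $y$, where $\mathcal D$ is a second order differential operator with constant coefficients. Because $f''(0)=4\eta_0^2A''(Y)$, the leading coefficient of $\mathcal D$ is
\[
-2im_0\eta_0^2+\frac{i(\eta_0^2-\xi_0^2)}{\xi_0}=\frac{i}{\xi_0(1+2i\xi_0)}\ne0.
\]
The Fourier transform of $\mathcal DA$ is thus a nonzero polynomial times $\hat A$. Hence $\mathcal DA\neq0$ whenever $A\ne0$, and the second assertion follows.\qed

\end{document}
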